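\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Gnp}{G^{(3)}_{n,p}}
\newcommand{\Cl}{C^{(3)}_4}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The random Tur\'an problem for the loose 4-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a largest subgraph of the random 3-uniform hypergraph $\Gnp$ with no loose 4-cycle has, up to a constant factor, as many edges as a star precisely when $p = \Omega(n^{-5/8})$. This disproves a conjecture of Mubayi and Yepremyan, which places the transition at $n^{-2/3+o(1)}$ and is known to hold in every higher uniformity. The main ingredient is an algebraic construction of graphs in which a typical edge lies in polynomially many triangles, yet in far fewer 4-cycles than in a random graph of the same density. The matching upper bound uses hypergraph containers.
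\end{abstract}

\section{Introduction}

The random Tur\'an problem asks for $\ex(G^{(r)}_{n,p}, F)$, the largest number of edges in an $F$-free subgraph of the binomial random $r$-uniform hypergraph ($r$-graph for short). If $F$ is not $r$-partite, it was resolved by Conlon and Gowers \cite{CG} and Schacht \cite{Sch}. Much less is known for $r$-partite $F$, and here the most studied examples are even cycles. For graphs, see F\"uredi \cite{Fur}, Kohayakawa, Kreuter, and Steger \cite{KKS}, and Morris and Saxton \cite{MS}.

The \emph{loose cycle} $C^{(r)}_{2\ell}$ is obtained from a cycle of length $2\ell$ by adding $r-2$ new vertices to each edge. There are two obvious ways to avoid it: sparsify the random hypergraph and delete an edge from each remaining copy, or take a \emph{star}, that is, all edges through one vertex. Mubayi and Yepremyan \cite{MY1} conjectured that one of the two is always essentially optimal. In other words, for $r \ge 3$, $\ell \ge 2$, and $p \ge n^{-r+1+1/(2\ell-1)}$, with high probability (w.h.p.) one should have
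\begin{equation} \label{eq:conj}
    \ex(G^{(r)}_{n,p}, C^{(r)}_{2\ell}) = n^{o(1)} \max\left\{ n^{1 + 1/(2\ell-1)},\; p n^{r-1} \right\}.
\end{equation}
This was proved for all $r \ge 4$ by Nie \cite{Nie} and, independently, Mubayi and Yepremyan \cite{MY2}, leaving the case $r = 3$ open. For $\Cl$ the conjecture says that a star is essentially optimal as soon as $p \ge n^{-2/3}$, and Nie \cite{Nie} verified this for $p \ge n^{-5/8+o(1)}$. We show that \eqref{eq:conj} is false for $\Cl$ and determine, up to a constant factor, the density at which a star takes over.

\begin{theorem} \label{thm:main}
    If $p \ge n^{-5/8}$, then w.h.p.\ $\ex(\Gnp, \Cl) = \Theta(pn^2)$. If $n^{-5/3} \le p \le n^{-5/8}$, then w.h.p.
    \[
        \ex(\Gnp, \Cl) = \Omega\big(p^{3/11} n^{17/11}\big) = \Omega\big( (p n^{5/8})^{-8/11} \cdot pn^2 \big).
    \]
\end{theorem}

The second bound exceeds \eqref{eq:conj} by a power of $n$ whenever $p = n^{-\beta}$ with $5/8 < \beta < 7/9$. For example, at $p = n^{-2/3}$ it gives $n^{15/11}$ in place of $n^{4/3}$.

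The subgraphs we find contain no short cycles of any kind. A \emph{Berge $k$-cycle} consists of distinct vertices $z_1, \dots, z_k$, which we call its \emph{corners}, and distinct edges $f_1, \dots, f_k$ such that $z_i, z_{i+1} \in f_i$ (indices modulo $k$). Let $\cB_4$ denote the family of Berge 4-cycles, and $\cB_{\le 4}$ the family of Berge cycles of length 2, 3, or 4. A $\cB_{\le 4}$-free hypergraph is said to have \emph{girth at least five}. For every 3-graph $G$ we have $\ex(G, \cB_{\le 4}) \le \ex(G, \cB_4) \le \ex(G, \Cl)$. As the star at a fixed vertex w.h.p.\ has $\Theta(pn^2)$ edges, Theorem \ref{thm:main} follows from the next two results.

\begin{theorem} \label{thm:lower}
    If $p \ge n^{-5/3}$, then w.h.p.
    \[
        \ex(\Gnp, \cB_{\le 4}) = \Omega\Big( \min\big\{ p^{3/11} n^{17/11},\, n^{11/8} \big\} + \min\big\{ p^{4/15} n^{23/15},\, n^{7/5} \big\} \Big).
    \]
\end{theorem}

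\begin{theorem} \label{thm:upper}
    For every $p = p(n) \in (0,1]$, w.h.p.
    \begin{align*}
        \ex(\Gnp, \cB_4) &= O\big( n^{4/3} \log^4 n + p^{1/5} n^{3/2} \big), \\
        \ex(\Gnp, \Cl) &= O\big( n^{4/3} \log^4 n + p^{1/5} n^{3/2} + pn^2 \big).
    \end{align*}
\end{theorem}

Our main contribution is Theorem \ref{thm:lower}. Up to factors of $n^{o(1)}$, Theorem \ref{thm:upper} is due to Nie \cite{Nie}, and what we add is the removal of these factors from the terms involving $p$.

The problem for girth five was studied by Spiro and Verstra\"ete \cite{SV}. They obtained bounds of the form $p^c n^{3/2+o(1)}$, with $c = 1/4$ from below and $c = 1/6$ from above, and raised the possibility that the truth is $c = 1/5$. Theorems \ref{thm:lower} and \ref{thm:upper} show that both $\ex(\Gnp, \cB_{\le 4})$ and $\ex(\Gnp, \cB_4)$ are w.h.p.\ of order $p^{1/5} n^{3/2}$ at $p = n^{-5/8}$ and at $p = n^{-1/2}$, thus no other value of $c$ is possible. We do not prove the lower bound $p^{1/5} n^{3/2}$ for all $p$. In particular, the exact exponent of $\ex(\Gnp, \Cl)$ remains open between $p = n^{-5/6}$ and $p = n^{-5/8}$. Together with the deletion bound $\Omega(n^{4/3})$, our results determine it there to within $1/90$.

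Throughout the paper we identify a hypergraph with its set of edges and assume that $n$ is large. All implicit constants are absolute. The \emph{codegree} of a pair of vertices in a 3-graph is the number of edges containing it, and the \emph{shadow} is the graph formed by the pairs of positive codegree.

\section{Proof of the lower bound}

We start from an idea of Morris and Saxton \cite{MS}, used for hypergraphs in \cite{SV}: blow up a dense structure with no short cycles, and keep only a matching of random edges above each of its edges. Applied to the 3-graphs of girth five due to Lazebnik and Verstra\"ete \cite{LV}, this gives $p^{1/4} n^{3/2}$ edges, which never beats \eqref{eq:conj}. We instead blow up a 3-graph whose shadow is just as dense, but in which a typical pair has codegree of order $q$, for $q$ a small power of $n$. Each pair now has $q$ times as many chances to be covered by a random edge, so $p$ can be $q$ times smaller. Such a shadow cannot avoid 4-cycles, as any two triples through the same pair create one. The point is that it need not have many more than these, and after the blow-up they can be destroyed by deleting few edges.

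Theorem \ref{thm:lower} rests on the following lemma.

\begin{lemma} \label{lemma:base}
    For $j \in \{3,4\}$ and every prime $q \ge 11$ there exists a 3-graph $B$ with $3q^{2j}$ vertices and at least $q^{3j+1}/800$ edges, such that every pair has codegree at most $q$ and the shadow of $B$ contains at most $q^{3j+1}$ triangles and at most $3q^{3j+2}$ cycles of length four.
\end{lemma}

For comparison, a random graph with $q^{2j}$ vertices and $q^{3j}$ edges has of order $q^{4j}$ cycles of length four. The construction uses large sets of vectors in which every four are linearly independent. Such sets are known in coding theory and finite geometry (see \cite{Bet, Pav} and the references therein), and we claim no novelty for the next lemma. We include a proof as it is short.

\begin{lemma} \label{lemma:vectors}
    For $j \in \{3,4\}$ and every prime $q \ge 11$ there exists $D \subseteq \F_q^{2j}$ with $q^{j-1}/2 \le |D| \le q^{j-1}$ such that every four distinct vectors in $D$ are linearly independent.
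\end{lemma}
\begin{proof}
    \textbf{Case 1: $j = 3$.} Identify $\F_q^6$ with $\F_{q^6}$, let $T$ be the multiplicative subgroup of order $q^2 - q + 1$, and set $D = \{x - 1 \colon x \in T \setminus \{1\}\}$. If $x \in T$ and $y = x^q$, then the conjugates $x, x^q, \dots, x^{q^5}$ are, in this order,
    \begin{equation} \label{eq:conjugates}
        x, \quad y, \quad y/x, \quad 1/x, \quad 1/y, \quad x/y.
    \end{equation}
    A dependence among four vectors of $D$ yields distinct $x_1, \dots, x_m \in T$, for some $1 \le m \le 5$, and non-zero $c_1, \dots, c_m \in \F_q$ such that $\sum_i c_i = 0$ and $\sum_i c_i x_i = 0$. These equations force $m \ge 3$. Set $y_i = x_i^q$, and let $U$ and $U'$ be the $3 \times m$ matrices with columns $(1, x_i, y_i)$ and $(1, 1/x_i, 1/y_i)$, respectively. By \eqref{eq:conjugates}, every entry of $U \diag(c_1, \dots, c_m) (U')^{\top}$ is either $\sum_i c_i$ or a conjugate of $\sum_i c_i x_i$. This matrix is thus zero, and so $\rank U + \rank U' \le m \le 5$.

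    Since $U'$ is obtained by applying the automorphism $z \mapsto z^{q^3}$ to the entries of $U$, the two ranks are equal. Hence $\rank U \le 2$. The first two rows of $U$ are independent, so there are $\alpha, \beta \in \F_{q^6}$ with $y_i = \alpha + \beta x_i$ for all $i$, and $\beta \neq 0$ as the $y_i$ are distinct. Applying the same automorphism gives $1/y_i = \alpha' + \beta'/x_i$ with $\beta' \neq 0$. The polynomial $(\alpha + \beta X)(\alpha' X + \beta') - X$ has degree at most two and at least three roots, thus it is zero. Its constant term is $\alpha\beta'$, so $\alpha = 0$. But then $x_i^{q^2} = y_i / x_i = \beta$ for all $i$, contradicting that the $x_i$ are distinct.

    \textbf{Case 2: $j = 4$.} Identify $\F_q^8$ with $\F_q \times \F_{q^3} \times \F_{q^3} \times \F_q$, and let $D$ consist of the vectors $v(x) = (1, x, x^{1+q}, x^{1+q+q^2})$ for $x \in \F_{q^3}$. Suppose $\sum_{i=1}^4 c_i v(x_i) = 0$, where $c_i \in \F_q$ and the $x_i$ are distinct. Taking conjugates, we get $\sum_i c_i P(x_i, x_i^q, x_i^{q^2}) = 0$ for every multilinear polynomial $P$ over $\F_{q^3}$. The choice $P(X,Y,Z) = (X - x_2)(Y - x_3^q)(Z - x_4^{q^2})$ gives $c_1 = 0$, and by symmetry all $c_i$ vanish.
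\end{proof}

The edges of $B$ are collinear triples whose direction lies in $D$, in the spirit of the tripartite constructions of Ruzsa and Szemer\'edi \cite{RS} and Timmons and Verstra\"ete \cite{TV}. By the choice of $D$, a 4-cycle which is not contained in a line has to be a parallelogram. We rule these out by restricting the lengths of the steps.

\begin{proof}[Proof of Lemma \ref{lemma:base}]
    Let $D$ be as in Lemma \ref{lemma:vectors}. Set $h = \lfloor (q-1)/10 \rfloor \ge q/20$, and define subsets of $\F_q$ by
    \[
        I_1 = \{h+1, \dots, 2h\}, \qquad I_2 = \{2h+1, \dots, 3h\}, \qquad I_3 = -\{3h+1, \dots, 5h\}.
    \]
    The six sets $\pm I_1, \pm I_2, \pm I_3$ are pairwise disjoint and do not contain $0$. Let $B$ be the 3-graph on the vertex set $\F_q^{2j} \times \mathbb{Z}_3$ with the edges
    \[
        \big\{ (g, 1),\; (g + av, 2),\; (g + (a+b)v, 3) \big\} \qquad \text{for } g \in \F_q^{2j},\; v \in D,\; a \in I_1,\; b \in I_2.
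    \]
    No two vectors in $D$ are parallel, thus any two vertices of an edge determine $v$. It follows that $|B| = q^{2j} |D| h^2 \ge q^{3j+1}/800$ and that all codegrees are at most $q$.

    Let $J_i = I_i \cup (-I_{i-1})$ for $i \in \mathbb{Z}_3$. Every neighbour of $(g,i)$ in the shadow is of the form $(g + \mu v, i')$ with $v \in D$ and $\mu \in J_i$, where $i' = i+1$ if $\mu \in I_i$ and $i' = i-1$ otherwise. In particular, $\mu$ determines $i'$. Note also that
    \begin{equation} \label{eq:windows}
        J_i \cap (-J_i) = \emptyset.
    \end{equation}

    A triangle in the shadow gives a relation $\mu_1 v_1 + \mu_2 v_2 + \mu_3 v_3 = 0$ with non-zero coefficients, hence $v_1 = v_2 = v_3$. There are thus at most $q^{2j} |D| q^2 \le q^{3j+1}$ triangles.

    Consider now a 4-cycle. As the shadow is tripartite, two of its opposite vertices lie in the same part, say $(g,i)$ and $(g',i)$ with $g \neq g'$. Write the first coordinates of the other two vertices as $g + \mu_1 v_1 = g' + \mu_2 v_2$ and $g + \mu_3 v_3 = g' + \mu_4 v_4$, where $\mu_1, \dots, \mu_4 \in J_i$ and $v_1, \dots, v_4 \in D$. Then
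    \[
        0 \neq g' - g = \mu_1 v_1 - \mu_2 v_2 = \mu_3 v_3 - \mu_4 v_4.
    \]
    By the choice of $D$, a vector can be written in at most one way as a linear combination of at most two distinct elements of $D$ with non-zero coefficients. If $v_1 \neq v_2$, we therefore have $(\mu_1, v_1) = (\mu_3, v_3)$ or $(\mu_1, v_1) = (-\mu_4, v_4)$. In the former case two vertices of the cycle coincide, and the latter contradicts \eqref{eq:windows}. Hence $v_1 = v_2$, and using uniqueness once more we get $v_1 = v_2 = v_3 = v_4$. The cycle is then determined by $(g,i)$, $v_1$, and $\mu_1, \mu_2, \mu_3$, so there are at most $3q^{2j} |D| q^3 \le 3q^{3j+2}$ such cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
    Let $Z = \ex(\Gnp, \cB_{\le 4})$. Fix $j \in \{3,4\}$ and set
    \[
        Q = \min\left\{ (pn^2)^{1/(4j-1)},\; (n/3)^{1/(2j+2)} \right\}.
    \]
    It suffices to show that w.h.p.\ $Z = \Omega(nQ^j)$, as $j = 3$ and $j = 4$ give the two terms in the statement. Since $Q \to \infty$, there is a prime $q \ge 11$ with $Q/2 \le q \le Q$. Set
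    \[
        s = \left\lfloor \frac{n}{3q^{2j}} \right\rfloor, \qquad \eps = \frac{1}{200}, \qquad \rho = \frac{\eps}{qs^2}.
    \]
    Then $s \ge q^2$ and $s \ge n/(6q^{2j})$, and consequently $\rho \le 36 \eps q^{4j-1}/n^2 \le p$.

    Let $B$ be as in Lemma \ref{lemma:base}. Replace its vertices by disjoint \emph{clusters} of $s$ vertices from $[n]$, and each edge by all $s^3$ triples across the corresponding clusters. In the resulting 3-graph $\hat B$ all codegrees are at most $qs$. Let $R$ contain each edge of $\hat B$ independently with probability $\rho$. As $\rho \le p$, we may assume $R \subseteq \Gnp$. We have
    \begin{equation} \label{eq:R}
        \E|R| = \rho |B| s^3 \ge \eps q^{3j} s / 800.
    \end{equation}

    We call the following configurations \emph{bad}:
    \begin{enumerate}[(a)]
        \item two distinct edges $f, f'$ with a common vertex $z$, such that some $w \in f \setminus \{z\}$ and $w' \in f' \setminus \{z\}$ lie in the same cluster (possibly $w = w'$);
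        \item a Berge cycle of length 3 or 4 whose corners lie in distinct clusters.
    \end{enumerate}
    Every Berge cycle of length at most four in $\hat B$ contains a bad configuration. Indeed, a 2-cycle is of type (a). Consecutive corners always lie in distinct clusters, so a longer cycle is either of type (b) or is a 4-cycle with two opposite corners in the same cluster. In the last case, the two edges which meet at one of the other corners are of type (a).

    To specify a configuration of type (a) we choose $f$, then $(z,w)$ in 6 ways, $w'$ in $s$ ways, and $f'$ in at most $qs$ ways. Their expected number in $R$ is thus at most $6qs^2\rho \cdot \E|R| = 6\eps\, \E|R|$. The corners of a $k$-cycle of type (b) project to a $k$-cycle in the shadow of $B$, and the expected number of those above a given $k$-cycle is at most $s^k (qs\rho)^k = \eps^k$. By Lemma \ref{lemma:base}, the bound $s \ge q^2$, and \eqref{eq:R}, the expected number of configurations of type (b) is at most
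    \[
        \eps^3 q^{3j+1} + 3\eps^4 q^{3j+2} \le 4 \eps^3 q^{3j} s \le 3200 \eps^2\, \E|R|.
    \]
    Deleting one edge from each bad configuration leaves a 3-graph of girth at least five. As $6\eps + 3200\eps^2 < 1/2$, we conclude that $\E Z \ge \E|R|/2 = \Omega(nQ^j)$.

    It remains to show that $Z$ is concentrated. For a triple $f$, let $Z_f = \ex(\Gnp \setminus \{f\}, \cB_{\le 4})$. Then $Z - Z_f \in \{0,1\}$, and $Z = Z_f$ for every $f$ outside a fixed extremal subgraph. The Efron--Stein inequality (see \cite[Chapter 3]{BLM}) gives $\Var Z \le \E \sum_f (Z - Z_f)^2 \le \E Z$. By Chebyshev's inequality, w.h.p.\ $Z \ge \E Z / 2$.
\end{proof}

\section{Proof of the upper bound}

We use the container method of Balogh, Morris, and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}. As in \cite{MY1, MY2, Nie}, we build cycles greedily if codegrees are large, and otherwise lift them from the shadow. To avoid losing logarithmic factors, we allow each step to use only a small part of the hypergraph, and then average over many disjoint parts.

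Following Nenadov and Pham \cite{NP}, we call a random subset $S$ of a finite set $V$ \emph{$(\tau, K)$-uniformly-spread in $V$} if $\Pr(X \subseteq S) \le K\tau^{|X|-1}/|V|$ whenever $\emptyset \neq X \subseteq V$. We need the following case of their form of the container lemma.

\begin{lemma}[{\cite[Lemma 2.1]{NP}}] \label{lemma:container}
    Given $K > 0$, there is $\delta > 0$ with the following property. Let $\mathcal{H}$ be a 4-graph on $V$, and let $4/|V| \le \tau \le 1$. Suppose some random edge of $\mathcal{H}$ is $(\tau, K)$-uniformly-spread in $V$. Then each independent set $I$ of $\mathcal{H}$ has a subset $F$ of size at most $4\tau|V|$ such that $I \setminus F \subseteq C(F)$, where $C(F) \subseteq V$ depends only on $F$ and has size at most $(1-\delta)|V|$.
\end{lemma}

We also need the balanced supersaturation theorem of Morris and Saxton for 4-cycles.

\begin{lemma}[\cite{MS}] \label{lemma:MS}
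    There is $k_0$ such that every graph with $n$ vertices and $m = kn^{3/2}$ edges, where $k \ge k_0$, contains a family of $\Omega(k^4 n^2)$ cycles of length four in which each set $Y$ of one, two, or three edges lies in $O(k^{5 - 2|Y|} n^{1/2})$ cycles.
\end{lemma}

Four edges lie in at most one such cycle. Therefore, a uniformly random member $W$ of this family satisfies, for every non-empty set of edges $Y$,
\begin{equation} \label{eq:MS}
    \Pr(Y \subseteq W) = O\big(\sigma^{|Y|-1}/m\big), \qquad \text{where } \sigma = \max\big\{ n^3/m^2,\; n^{4/3}/m \big\}.
\end{equation}
The next lemma is an analogue for 3-graphs. Set
\[
    \phi(e) = \max\big\{ n^{15/8} e^{-1/4},\; n^{4/3} \log^2 n \big\}.
\]

\begin{lemma} \label{lemma:spread}
    There is $K \ge 1$ such that the following holds. Every 3-graph $H$ with $n$ vertices and $e \ge Kn^{3/2}$ edges has a random Berge 4-cycle whose edge set is $(\phi(e)/e, K)$-uniformly-spread in $H$. If $e \ge Kn^2$, then the cycle can be taken to be loose.
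\end{lemma}
\begin{proof}
    Let $K$ be large; the implicit constants in this proof do not depend on it. Set $\tau = \phi(e)/e$ and $d = (e^2/n^3)^{3/8} \ge K^{3/4}$, and note that
    \begin{equation} \label{eq:d}
        n^3 d / e^2 = d^{-5/3} = n^{15/8} e^{-5/4} \le \tau.
    \end{equation}
    We show that every $H_0 \subseteq H$ with at least $e/2$ edges has a non-empty subgraph $H'$ and a random cycle $S \subseteq H'$ of the required kind such that
    \begin{equation} \label{eq:local}
        \Pr(X \subseteq S) = O\big( \tau^{|X|-1} / |H'| \big) \qquad \text{for every non-empty } X \subseteq H'.
    \end{equation}
    This implies the lemma. Indeed, remove such subgraphs from $H$ one by one until fewer than $e/2$ edges remain. Choose one of them with probability proportional to its size, that is, $H'$ with probability at most $2|H'|/e$, and take its random cycle. A non-empty set $X$ lies in at most one of the subgraphs, so it is contained in the chosen cycle with probability $O(\tau^{|X|-1}/e)$.

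    Starting with $H_0$, repeat the following for as long as possible: pick a pair $\pi$ whose current codegree is positive and less than $d$, let $H_\pi$ be the set of remaining edges containing $\pi$, and delete them.

    \textbf{Case 1: some edges remain.} Let $H'$ consist of these edges, so that every pair in its shadow has codegree at least $d$. Let $T$ be the 3-graph formed by the loose cycle with edges $z_i z_{i+1} x_i$, for $i \in \mathbb{Z}_4$, together with $z_1z_2z_3$ and $z_1z_3z_4$. Map $z_1 z_2 z_3$ to a uniformly random ordered edge of $H'$. Then map $z_4$ to a uniformly random vertex which forms an edge with the image of $z_1 z_3$, and each $x_i$ to a uniformly random vertex which forms an edge with the image of $z_i z_{i+1}$.

    The probability of a given homomorphism from $T$ to $H'$ is $1/(6|H'|)$ divided by the product of the codegrees of the images of $z_1z_3$, $z_1z_2$, $z_2z_3$, $z_3z_4$, and $z_4z_1$. We get the same expression if we start from any other edge of $T$ and extend across these five pairs. Hence the image of any edge of $T$ is uniform and, given this image, the other five vertices can be revealed one at a time so that each takes any particular value with conditional probability at most $1/d$.

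    In particular, the map is injective with probability at least $1 - 25/d \ge 1/2$. Condition on this event and let $S$ be the image of the loose cycle. Any $1$, $2$, $3$, or $4$ edges of a loose 4-cycle span at least $3$, $5$, $7$, or $8$ vertices, respectively. Summing over the $O(1)$ ways of placing $X$ in the cycle, we get $\Pr(X \subseteq S) = O(d^{-5(|X|-1)/3}/|H'|)$. By \eqref{eq:d}, this gives \eqref{eq:local}.

    \textbf{Case 2: no edges remain.} The classes $H_\pi$ partition $H_0$. If we seek a loose cycle, discard the classes with fewer than 10 edges; as $e \ge Kn^2$, at least $e/4$ edges are kept. Since $\sum_{i \ge 1} i^{-2} < 2$, in either setting there is an integer $1 \le i = O(\log n)$ such that the classes with $2^{-i} d \le |H_\pi| < 2^{1-i} d$ contain at least $e/(8i^2)$ edges in total. Let $H'$ be the union of these classes, let $m$ be their number, and set $t = 2^{-i} d$. Then
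    \begin{equation} \label{eq:mt}
        mt \ge |H'|/2 \ge e/(16 i^2).
    \end{equation}
    Thus $m = \Omega(e/d) = \Omega(K^{1/4} n^{3/2})$, and Lemma \ref{lemma:MS} applies to the graph formed by the $m$ corresponding pairs. Take a random 4-cycle $W$ satisfying \eqref{eq:MS}, and form $S$ by independently choosing a uniformly random edge of $H_\pi$ for each $\pi \in W$. The classes are disjoint, so $S$ is a Berge 4-cycle, and
    \[
        \Pr(X \subseteq S) = O\left( \frac{\sigma^{|X|-1}}{m\, t^{|X|}} \right) = O\left( \frac{(\sigma/t)^{|X|-1}}{|H'|} \right).
    \]
    By \eqref{eq:mt} and \eqref{eq:d} we have
    \[
        \frac{\sigma}{t} = \max\left\{ \frac{n^3 t}{(mt)^2},\; \frac{n^{4/3}}{mt} \right\} = O\left( \frac{i^4}{2^i} \cdot \frac{n^3 d}{e^2} + \frac{i^2 n^{4/3}}{e} \right) = O(\tau),
    \]
    which gives \eqref{eq:local}. Finally, if we seek a loose cycle, then the third vertex of each chosen edge has at least 10 possible values and needs to avoid at most 5 of them. Hence $S$ is loose with probability at least $1/16$, and conditioning on this preserves \eqref{eq:local}.
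\end{proof}

We deduce Theorem \ref{thm:upper} by applying the container lemma repeatedly. As in \cite{MS}, we make use of the fact that each fingerprint is chosen from the previous container.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
    Let $K$ be as in Lemma \ref{lemma:spread}, and $\delta$ as in Lemma \ref{lemma:container}. Set $M = Kn^{3/2}p^{-4/5}$ if we forbid $\cB_4$, and $M = Kn^{3/2}p^{-4/5} + Kn^2$ if we forbid $\Cl$. Call a 3-graph on $[n]$ \emph{free} if it contains no forbidden cycle. We need to show that w.h.p.\ every free subgraph of $\Gnp$ has $O(\Lambda)$ edges, where $\Lambda = pM + n^{4/3}\log^4 n$.

    For every 3-graph $H$ on $[n]$ with more than $M$ edges, Lemma \ref{lemma:spread} allows us to apply Lemma \ref{lemma:container}, with $V = H$ and $\tau = \phi(|H|)/|H|$, to the 4-graph formed by the edge sets of the forbidden cycles in $H$. Fix the resulting map $F \mapsto C_H(F)$. Given a free 3-graph $I$, let $H_0$ be the complete 3-graph on $[n]$. As long as $e_i := |H_i| > M$, let $F_i$ be the subset of $I \cap H_i$ given by Lemma \ref{lemma:container}, and set $H_{i+1} = C_{H_i}(F_i) \setminus F_i$. Since $e_{i+1} \le (1-\delta) e_i$, we stop after $L = O(\log n)$ steps. The sets $F_0, \dots, F_{L-1}, H_L$ are pairwise disjoint and cover $I$. Moreover, the sequence $(F_0, \dots, F_{L-1})$, which we call the \emph{record} of $I$, determines all $H_i$.

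    For $i < L$, set $\theta_i = (M/e_i)^2 < 1$ and $w_i = 8\phi(e_i) \log(e_i/M) + pM^2/e_i$. Then
    \begin{equation} \label{eq:step}
        \sum_{F \subseteq H_i,\; |F| \le 4\phi(e_i)} p^{|F|} \le \theta_i^{-4\phi(e_i)} (1 + \theta_i p)^{e_i} \le \exp(w_i).
    \end{equation}
    The choice of $M$ implies $n^{15/8} M^{-1/4} \le pM$, and so $\phi(e_i) \le (M/e_i)^{1/4} pM + n^{4/3}\log^2 n$. As the numbers $e_i$ decrease at least geometrically and exceed $M$, every record satisfies
    \begin{equation} \label{eq:sums}
        \sum_{i < L} |F_i| = O(\Lambda) \qquad \text{and} \qquad \sum_{i < L} w_i = O(\Lambda).
    \end{equation}
    The records are the leaves of a tree in which we branch on $F_0$, then on $F_1$, and so on. Applying \eqref{eq:step} at each inner node shows that the sum of $\prod_{i<L} p^{|F_i|} \exp(-w_i)$ over all records is at most 1. By \eqref{eq:sums}, the sum of $\prod_{i<L} p^{|F_i|}$ over all records is therefore at most $\exp(A\Lambda)$, for some constant $A$.

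    Fix a record. The number of edges of $\Gnp$ in $H_L$ is binomial with mean at most $pM \le \Lambda$, so by the exponential Markov inequality it exceeds $(A+3)\Lambda$ with probability at most $\exp(2\Lambda - (A+3)\Lambda)$. This number is independent of the event that all $F_i$ are contained in $\Gnp$, which has probability $\prod_{i<L} p^{|F_i|}$. By the union bound, with probability at least $1 - \exp(-\Lambda)$ every record contained in $\Gnp$ satisfies $|\Gnp \cap H_L| \le (A+3)\Lambda$. In that case, every free $I \subseteq \Gnp$ has
    \[
        |I| \le \sum_{i < L} |F_i| + |\Gnp \cap H_L| = O(\Lambda). \qedhere
    \]
\end{proof}

\end{document}
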